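\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{thm-restate}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}

\title{Sharp sensitivity and large imbalance in Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $m$-ary function satisfies $s(f)\geq\sqrt{\deg(f)}$ and that this is sharp for every $m\geq 2$, which closes a gap left by Asensio, Filmus, Garc\'ia-Marco and Knauer. For every $m\geq 4$ we also increase the imbalance of their low-degree partitions of the Hamming graph $H(n,m)$ by an exponential factor. For composite $m$ this gives induced subgraphs of density $\frac1m+\epsilon$ and maximum degree at most $\lceil 6\sqrt{m\epsilon}\,n\rceil$ for all small $\epsilon$, where the previous dependence on $\epsilon$ was logarithmic. For $m=3$, in contrast, we show that no power of $\epsilon$ can be achieved.
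\end{abstract}

\maketitle

\section{Introduction}

The Sensitivity Theorem of Huang~\cite{H19} states that the sensitivity and the degree of a Boolean function satisfy $s(f)\geq\sqrt{\deg(f)}$. It settled a conjecture of Nisan and Szegedy~\cite{NS94}, which Gotsman and Linial~\cite{GL92} had translated into a problem on partitions of the hypercube into two unequal parts. Huang showed that the larger part always induces a subgraph of maximum degree at least $\sqrt n$, matching a construction of Chung, F\"uredi, Graham and Seymour~\cite{CFGS88}.

Over an alphabet of $m$ letters the hypercube becomes the \emph{Hamming graph} $H(n,m)$, in which two words of length $n$ are joined when they disagree in a single position. Its independence number is $m^{n-1}$. For $m\geq3$ there are induced subgraphs of maximum degree $1$ on $m^{n-1}+1$ vertices, as shown by Garc\'ia-Marco and Knauer~\cite{GMK22} for $m=3$ and by Tandya~\cite{T22} in general. For $m=3$, Potechin and Tsang~\cite{PT26} reached $3^{n-1}+18$ vertices. They also proved the upper bound $3^{n-1}+81$ for such subgraphs that meet every line in some direction.

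Asensio, Filmus, Garc\'ia-Marco and Knauer~\cite{AFGK25} considered partitions $\Pi=\{V_1,\dots,V_m\}$ of the vertices of $H(n,m)$. We use their notation: $\Delta(\Pi)$ is the largest degree occurring in a subgraph induced by one of the $V_i$, and $\iota(\Pi)=\sum_i\bigl||V_i|-m^{n-1}\bigr|$ is the \emph{imbalance}. For $d<n$ and $k=\lceil n/d\rceil$ they constructed partitions with $\Delta(\Pi)\leq d$ for which $\iota(\Pi)/m^n$ is $(m-1)m^{-k}$ or $(m-2)m^{-k}$, according to the parity of $m$. Our first result gains a factor exponential in $k$ for every $m\geq4$. For composite $m$ the decay in $k$ is only quadratic.

\begin{restatable}[\sf Imbalanced partitions]{thm}{partitions}\label{thm:partitions}
Let $m\geq3$, $n\geq d\geq1$ and $k=\lceil n/d\rceil$. In each of the following cases, $H(n,m)$ has a partition $\Pi$ into $m$ sets with $\Delta(\Pi)\leq d$ and
\[
\frac{\iota(\Pi)}{m^n}\geq
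\begin{cases}
\frac{1}{41k^2} & \text{if $m$ is composite,}\\[1mm]
\frac{1}{41k^2}\left(1-\frac7m\right)^k & \text{if $m\geq12$,}\\[1mm]
\frac2m\left(\frac{m-1}{2m}\right)^{k-1} & \text{if $m$ is odd.}
\end{cases}
\]
\end{restatable}

An induced subgraph of $H(n,m)$ on $(\frac1m+\epsilon)m^n$ vertices has average degree $\Omega_m(\epsilon n)$ by \cite[Proposition~3.3]{AFGK25}. Hence $\Delta(\Pi)\leq d$ forces $\iota(\Pi)/m^n=O_m(1/k)$, and for composite $m$ Theorem~\ref{thm:partitions} is optimal up to a factor $O_m(k)$.

The subgraphs of this size constructed in~\cite{AFGK25} have maximum degree about $n/\log_m(1/\epsilon)$, and the first open problem of that paper is the exponential gap between the two bounds. Popova~\cite{P26} has since determined the least average degree for $m=3$ and has matched it asymptotically by the maximum degree at certain densities. Her lower bound is again linear in $\epsilon$. We show that the behavior as $\epsilon\to0$ depends on the alphabet.

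\begin{restatable}[\sf Large subgraphs]{thm}{subgraphs}\label{thm:subgraphs}
Let $n\geq1$ and $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $m$ is composite and $\epsilon\leq\frac1{9m}$, then $H(n,m)$ has an induced subgraph on at least $(\frac1m+\epsilon)m^n$ vertices with maximum degree at most $\lceil6\sqrt{m\epsilon}\,n\rceil$.
\item[(b)] For each integer $r\geq1$ there is $c_r>0$, depending only on $r$, such that every induced subgraph of $H(n,3)$ on at least $(\frac13+\epsilon)3^n$ vertices has maximum degree at least $c_r\,\epsilon^{1/r}n$.
\end{enumerate}
\end{restatable}

For example, $H(n,4)$ has induced subgraphs of maximum degree $1$ on $4^{n-1}+\Omega(4^n/n^2)$ vertices. In $H(n,3)$ such subgraphs have at most $3^{n-1}+O_r(3^n/n^r)$ vertices for every $r$, with no further hypothesis.

The second open problem of~\cite{AFGK25} concerns functions on an alphabet of size $m$. Confirming a conjecture from~\cite{AGMK24}, that paper proves $s(f)\geq\sqrt{\deg(f)/(m-1)}$. It also gives examples with $s(f)\leq\sqrt{(m-1)\deg(f)}$ and asks for the truth between these bounds. The answer is that Huang's inequality holds unchanged over every alphabet.

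\begin{restatable}[\sf Sharp sensitivity]{thm}{sensitivity}\label{thm:sensitivity}
Every function $f\colon A^n\to B$, where $A,B\subseteq\RR$ are finite, satisfies
\[ s(f)\geq\sqrt{\deg(f)}. \]
Whenever $|A|,|B|\geq2$, equality is attained by functions of arbitrarily large degree.
\end{restatable}

The three theorems are proved in Sections~\ref{sec:partitions}, \ref{sec:large} and~\ref{sec:sensitivity}, the last of which can be read on its own. Section~\ref{sec:last} describes what remains open.

\section{Imbalanced partitions of the Hamming graph by switching}\label{sec:partitions}

We first construct partitions of $H(k,m)$ of maximum degree at most $1$, and we often view them as colorings. A \emph{line in direction $i$} consists of $m$ words that agree outside position $i$, and $e_i$ is the $i$th unit vector. The first ingredient is a standard syndrome construction from coding theory; compare~\cite{GS80}.

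\begin{lem}\label{lem:code}
Let $a\geq2$ and $k\geq1$. Every $P\subseteq\ZZ_a^k$ has a subset $Y$ with $|Y|\geq|P|/(3k)$ in which no two elements differ by $e_i-e_j$ with $i\neq j$.
\end{lem}
\begin{proof}
Choose $r\geq0$ with $a^r\leq k<a^{r+1}$ and put $h=\lceil k/a^r\rceil\leq a$. Take distinct $v_1,\dots,v_k$ in $\ZZ_a^r\times\{0,\dots,h-1\}\subseteq\ZZ_a^{r+1}$. The differences $v_i-v_j$ take at most $(2h-1)a^r<3k$ values. So the Cayley graph of $\ZZ_a^{r+1}$ with connection set $\{v_i-v_j:i\neq j\}$ has a proper coloring with $3k$ colors. Give $y\in P$ the color of $\sum_iy_iv_i$, and let $Y$ be a largest color class.
\end{proof}

Exchanging two colors of a proper coloring on some components of the subgraph they induce is known as \emph{switching}. It is a standard source of Latin hypercubes, see~\cite{PK11}. We perform two switchings that compete for the same color. That color gains a vertex wherever they overlap, and Lemma~\ref{lem:code} keeps the overlaps apart.

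\begin{prop}[\sf Composite alphabets]\label{prop:composite}
Let $m$ be composite and $k\geq1$. Then $H(k,m)$ has a partition $\Pi$ into $m$ sets with $\Delta(\Pi)\leq1$ and $\iota(\Pi)\geq m^k/(41k^2)$, one of which has at least $(1+\frac1{9k^2})m^{k-1}$ elements.
\end{prop}
\begin{proof}
Write $m=ab$ with $a,b\geq2$ and use the alphabet $\ZZ_a\times\ZZ_b$, so that vertices are pairs $(y,z)\in\ZZ_a^k\times\ZZ_b^k$. Let $P_s\subseteq\ZZ_a^k$ and $Q_t\subseteq\ZZ_b^k$ consist of the vectors with coordinate sum $s$ and $t$, respectively. The sets $P_s\times Q_t$ partition $H(k,m)$ into $m$ independent sets of size $m^{k-1}$.

Fix even integers $0\leq s\leq a-2$ and $0\leq t\leq b-2$, and write $P=P_s$, $P'=P_{s+1}$, $Q=Q_t$, $Q'=Q_{t+1}$. Take $Y\subseteq P$ and $Z\subseteq Q$ from Lemma~\ref{lem:code}. We repartition the union of $P\times Q$, $P'\times Q$ and $P\times Q'$ into
\begin{align*}
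V&=\bigl((P\setminus Y)\times(Q\setminus Z)\bigr)\cup(P'\times Z)\cup(Y\times Q'),\\
V'&=(P\times Z)\cup\bigl(P'\times(Q\setminus Z)\bigr),\\
V''&=\bigl(Y\times(Q\setminus Z)\bigr)\cup\bigl((P\setminus Y)\times Q'\bigr).
\end{align*}
Comparing coordinate sums shows that this union contains three kinds of edges:
\begin{enumerate}
\item edges between $P\times Q$ and $P'\times Q$, whose ends have the same $z$;
\item edges between $P\times Q$ and $P\times Q'$, whose ends have the same $y$;
\item edges from $(y,z)\in P'\times Q$ to $(y-e_i,z+e_i)\in P\times Q'$.
\end{enumerate}
Hence $V'$ and $V''$ are independent, and every edge inside $V$ is of the third kind. A vertex $(y,z)\in P'\times Z$ has one neighbor in $V$ for each $i$ with $y-e_i\in Y$, and by the choice of $Y$ there is at most one such $i$. In the same way, for $(y,z)\in Y\times Q'$ there is at most one $i$ with $z-e_i\in Z$. So $V$ induces a subgraph of maximum degree at most $1$.

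Since $|P|=|P'|$ and $|Q|=|Q'|$, the sizes are
\[ |V|=m^{k-1}+|Y||Z|,\qquad |V'|=m^{k-1},\qquad |V''|=m^{k-1}-|Y||Z|, \]
and $|Y||Z|\geq m^{k-1}/(9k^2)$. There are $\lfloor a/2\rfloor\lfloor b/2\rfloor\geq m/9$ pairs $(s,t)$, and they involve disjoint triples of classes. Treating all of them gives imbalance at least $2m^k/(81k^2)$.
\end{proof}

For the remaining alphabets we use \emph{quasigroups}, that is, operations whose multiplication table is a Latin square. Multiplying the letters of a word in a quasigroup of order $m$, with any fixed bracketing, properly colors $H(k,m)$ with classes of size $m^{k-1}$. We need two classical facts. A quasigroup of order $a$ is a subquasigroup of one of order $m$ whenever $m\geq2a$~\cite{E60}. For every $q\geq3$ there is a quasigroup $([q],\circ)$ with $i\circ i=i$ for all $i$, see~\cite{CD07}.

\begin{prop}[\sf Large alphabets]\label{prop:largem}
For $m\geq12$ and $k\geq1$, the graph $H(k,m)$ has a partition $\Pi$ into $m$ sets with $\Delta(\Pi)\leq1$ and $\iota(\Pi)\geq(m-7)^k/(41k^2)$.
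\end{prop}
\begin{proof}
Write $m=4q+r$ with $q\geq3$ and $0\leq r\leq3$, and take $\circ$ as above. Let the alphabet be the disjoint union of a set $R$ of size $r$ and the blocks $G_i=\{i\}\times\ZZ_4$, $i\in[q]$. We use the well-known singular direct product. Fix a quasigroup on $R$, extend it to a quasigroup on each $G_i\cup R$, and put $(i,g)*(j,h)=(i\circ j,g+h)$ for $i\neq j$. Together these rules define a quasigroup of order $m$. Color each word by its product from left to right.

Call $G_{i_1}\times\dots\times G_{i_k}$ a \emph{box} if, for each $1\leq l<k$, the index $i_{l+1}$ differs from the left-to-right $\circ$-product of $i_1,\dots,i_l$. There are $q(q-1)^{k-1}$ boxes, and they are disjoint copies of $H(k,4)$. The colors in a box lie in a single block $G_i$. A line that meets the box has four vertices in it, and these use up the colors of $G_i$. So no neighbor of the box outside it has a color in $G_i$.

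Fix a partition $\Pi'=\{V_g:g\in\ZZ_4\}$ of $H(k,4)$ from Proposition~\ref{prop:composite}. In every box, with $G_i$ its block of colors, recolor the copy of $V_g$ with $(i,g)$. No color leaves its block, so all monochromatic edges lie inside boxes, and $\Delta(\Pi)\leq1$. Each box that uses $G_i$ changes the size of the class $(i,g)$ by the same amount $|V_g|-4^{k-1}$. Therefore
\[ \iota(\Pi)=q(q-1)^{k-1}\iota(\Pi')\geq\frac{(4q-4)^k}{41k^2}\geq\frac{(m-7)^k}{41k^2}.\qedhere \]
\end{proof}

The construction in \cite[Proposition~2.1]{AFGK25} treats the last nonzero letter of a word differently from the others. We use the same idea with a subquasigroup in place of $\{0\}$.

\begin{prop}[\sf Odd alphabets]\label{prop:odd}
For $m=2a+1\geq3$ and $k\geq1$, the graph $H(k,m)$ has a partition $\Pi$ into $m$ sets with $\Delta(\Pi)\leq1$ and $\iota(\Pi)\geq2a^{k-1}$.
\end{prop}
\begin{proof}
Take a quasigroup of order $m$ with a subquasigroup $A$ of order $a$, and let $B$ be the complement of $A$. Then $|B|=a+1$ and $B*A\subseteq B$. Fix $b\in B$ and a surjection $\phi\colon B\to A$, which identifies exactly one pair of letters. Put $\pi(x)=x_1*(x_2*(\cdots*x_k))$.

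Let $p(x)$ be the last position of $x$ with a letter from $B$, and $p(x)=0$ if $x\in A^k$. If $p(x)=0$, give $x$ the color $b*\pi(x)$. Otherwise give it the color $\pi(\hat x)$, where $\hat x$ arises from $x$ by applying $\phi$ in position $p(x)$. Let $x,y$ be adjacent, with $p=p(x)\leq p(y)$.
\begin{enumerate}
\item If $p=p(y)=0$, then $\pi(x)\neq\pi(y)$ and the colors differ.
\item If $p=p(y)>0$, then $\hat x$ and $\hat y$ are adjacent or equal, and the colors agree only if they are equal. Given $x$, this happens for at most one $y$.
\item If $p<p(y)$, then $x$ and $y$ differ in position $p(y)$. For $p=0$, the color of $x$ is in $B$ and that of $y$ is in $A$. For $p>0$, the product of the letters from position $p$ on is in $A$ for $\hat x$ and in $B$ for $\hat y$. The earlier letters agree, so the colors differ.
\end{enumerate}
Thus $\Delta(\Pi)\leq1$. Now consider a line in direction $1$. If its fixed letters are not all in $A$, it contains each color once. Each of the other $a^{k-1}$ lines has its colors in $A\cup(b*A)$. So the one color outside this set is used $m^{k-1}-a^{k-1}$ times. The deviations from $m^{k-1}$ sum to zero, and hence $\iota(\Pi)\geq2a^{k-1}$.
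\end{proof}

To pass to degree $d$ we use the lifting from~\cite{PT26} and \cite[Lemma~2.3]{AFGK25}, whose short proof we recall.

\begin{lem}\label{lem:lift}
Let $n\geq d\geq1$ and $k=\lceil n/d\rceil$. A partition of $H(k,m)$ of maximum degree at most $1$ yields a partition of $H(n,m)$ of maximum degree at most $d$ whose classes are $m^{n-k}$ times as large.
\end{lem}
\begin{proof}
Split $[n]$ into $k$ nonempty blocks of size at most $d$, and map $x\in\ZZ_m^n$ to its vector of block sums. All fibers have size $m^{n-k}$. The neighbors of $x$ are sent to neighbors of its image, at most $d$ to each. Take the preimages of the classes.
\end{proof}

\partitions*
\begin{proof}
Apply Lemma~\ref{lem:lift} to Propositions~\ref{prop:composite}, \ref{prop:largem} and~\ref{prop:odd}.
\end{proof}

\section{Large subgraphs over composite and ternary alphabets}\label{sec:large}

Part (a) of Theorem~\ref{thm:subgraphs} will follow from the previous section, so the work here is for part (b). We show that a set of more than $3^{k-1}$ vertices of $H(k,3)$ contains a long sequence of linked edges. We then show that such a sequence is unlikely to appear in a random restriction of a set of low degree.

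We write $\ZZ_3=\{0,1,-1\}$ and identify $S\subseteq\ZZ_3^k$ with the subgraph it induces. The next lemma is the main point at which the size of the alphabet matters.

\begin{lem}\label{lem:rigid}
Let $k\geq4$, and let $T\subseteq\ZZ_3^k$ contain exactly one point of every line that avoids the origin. If $T$ has an edge, then the origin lies in $T$ and has a neighbor in $T$ in every direction.
\end{lem}
\begin{proof}
Let $\ell_i$ be the number of points of $T$ on the axis $\{0,e_i,-e_i\}$. Counting the points of $T$ in the plane spanned by $e_i$ and $e_j$ in two ways gives $\ell_i+2=\ell_j+2$. An edge of $T$ lies on an axis, so $\ell_i\geq2$ for all $i$. It remains to show that $0\in T$.

Suppose not. Then $T$ contains all vectors of weight $1$, and so none of weight $2$. From now on consider only vectors supported in $[4]$. For $l\in[4]$, the vectors with support $[4]\setminus\{l\}$ form a cube $\{1,-1\}^3$. Two adjacent vertices of this cube lie on a line whose third point has weight $2$, so exactly one of them is in $T$. Hence there is a sign $\eta_l$ such that a vertex $x$ of the cube is outside $T$ if and only if $\prod_{i\in[4]\setminus\{l\}}x_i=\eta_l$.

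If $x\in T$ has weight $4$, its neighbors of weight $3$ are outside $T$, so $x$ satisfies all four of these equations. Their product determines $x_1x_2x_3x_4$, and then they determine $x$. So there is at most one such $x$. But four vectors with support $\{1,2,3\}$ are outside $T$, and the lines through them in direction $4$ contain four different points of $T$ of weight $4$. This is a contradiction.
\end{proof}

The \emph{excess} of $S\subseteq\ZZ_3^k$ is $\ex(S)=|S|-3^{k-1}$. If it is positive, $S$ has edges in all $k$ directions. If it is zero and $S$ has no edge in direction $i$, every line in that direction contains exactly one point of $S$. We regard the \emph{slice} $S_{i,a}=\{x\in S:x_i=a\}$ as a subset of $\ZZ_3^{k-1}$, so that $\ex(S)=\sum_a\ex(S_{i,a})$.

\begin{defi}[Rank]
A \emph{ladder} of length $r$ in $S$ consists of distinct directions $i_1,\dots,i_r$ and points $y^1,\dots,y^r\in S$, not necessarily distinct, such that each $y^t$ has a neighbor in $S$ in direction $i_t$, and
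\begin{equation}\label{eq:ladder}
y^u_{i_t}=y^t_{i_t}\qquad\text{for all }1\leq t<u\leq r.
\end{equation}
The \emph{rank} $\rk(S)$ is the greatest length of a ladder in $S$.
\end{defi}

Three properties follow from the definition. Fixing coordinates does not increase the rank. If a point of $S$ has neighbors in $S$ in $r$ directions, then $\rk(S)\geq r$. Finally, if an edge of $S$ in direction $i$ has an end $y$ with $y_i=a$, then $\rk(S_{i,a})<\rk(S)$, because $i$ and $y$ can be put in front of any ladder of the slice.

\begin{prop}\label{prop:rank}
For every $r\geq0$ there is an integer $J_r$ such that, for all $k\geq1$, every $S\subseteq\ZZ_3^k$ with $\ex(S)\geq0$ and $\rk(S)\leq r$ has edges in at most $J_r$ directions.
\end{prop}
\begin{proof}
We use induction on $r$, starting with $J_0=0$. Let $r\geq1$, $J=J_{r-1}$ and $K=(4J+1)(r+3)$. We claim that \emph{if $\rk(S)\leq r$ and $S$ has edges in at least $K$ directions, then some slice of $S$ has larger excess than $S$.}

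Suppose that no slice does. Choose a set $D$ of $K$ directions and an edge of $S$ in each of them. After a translation, the ends of the edge in direction $i$ have $i$th coordinates $1$ and $-1$, for every $i\in D$. Then the slices $S_{i,1}$ and $S_{i,-1}$ have rank at most $r-1$. Their dimension is $k-1>J$, so by induction neither has positive excess. On the other hand,
\[ \ex(S_{i,1})+\ex(S_{i,-1})=\ex(S)-\ex(S_{i,0})\geq0. \]
So both have excess zero, and by induction each has edges in at most $J$ directions.

Join $i,j\in D$ if one of $S_{i,\pm1}$ has an edge in direction $j$, or one of $S_{j,\pm1}$ has an edge in direction $i$. Any $t$ vertices of this graph span at most $2Jt$ edges. It is therefore $(4J+1)$-colorable and has an independent set $I$ of size $r+3\geq4$. Take an edge of $S$ with direction in $I$, and fix the coordinates outside $I$ to their values on this edge. This restricts $S$ to a set $T\subseteq\ZZ_3^I$ that has an edge.

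A line of $\ZZ_3^I$ in direction $j$ that avoids the origin has $x_i=a\neq0$ for some $i\in I\setminus\{j\}$. The slice $S_{i,a}$ has excess zero and no edge in direction $j$, so the line contains exactly one point of $T$. Lemma~\ref{lem:rigid} now gives $\rk(S)\geq|I|>r$. This contradiction proves the claim.

Put $J_r=K+3^K$. Suppose that $\ex(S)\geq0$, that $\rk(S)\leq r$, and that $S$ has edges in more than $J_r$ directions, so $k>J_r$. The claim gives a slice of positive excess. This slice has rank at most $r$ and edges in all directions, so we can repeat the step until the dimension is $K$. Each step raises the excess by at least $1$. We obtain a subset of $\ZZ_3^K$ of excess at least $k-K>3^K$, which is impossible.
\end{proof}

The next estimate is in the spirit of the count of sensitive trees in random restrictions by Gopalan, Servedio, Tal and Wigderson~\cite{GSTW16}.

\begin{lem}\label{lem:sample}
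Let $n\geq2k$ and let $S\subseteq\ZZ_3^n$ have maximum degree $d$. Choose a point $x\in\ZZ_3^n$ and a sequence of distinct directions $v_1,\dots,v_k\in[n]$, uniformly and independently. Define $\varphi\colon\ZZ_3^k\to\ZZ_3^n$ by $\varphi(u)=x+\sum_ju_je_{v_j}$. Then for every $r\geq1$,
\[ \Pr\bigl[\rk(\varphi^{-1}(S))\geq r\bigr]\leq\left(\frac{2k3^kd}{n}\right)^r. \]
\end{lem}
\begin{proof}
There are at most $(k3^k)^r$ choices of distinct $i_1,\dots,i_r\in[k]$ and of $y^1,\dots,y^r\in\ZZ_3^k$ satisfying~\eqref{eq:ladder}. Fix one. The point $x'=\varphi(y^r)$ is uniform and independent of $(v_1,\dots,v_k)$, and
\[ \varphi(y^t)=x'+\sum_j(y^t_j-y^r_j)e_{v_j}. \]
By~\eqref{eq:ladder}, the terms with $j\in\{i_1,\dots,i_t\}$ vanish. Reveal first $x'$ and the $v_j$ with $j\notin\{i_1,\dots,i_r\}$, and then $v_{i_r},\dots,v_{i_1}$ in this order. The point $\varphi(y^t)$ is known before $v_{i_t}$ is revealed. So the conditional probability that it lies in $S$ and has a neighbor in $S$ in direction $v_{i_t}$ is at most $d/(n-k+1)\leq2d/n$. Our choice is thus a ladder in $\varphi^{-1}(S)$ with probability at most $(2d/n)^r$, and a union bound finishes the proof.
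\end{proof}

\subgraphs*
\begin{proof}
(a) Let $k_0=\lfloor1/(3\sqrt{m\epsilon})\rfloor$. Then $k_0\geq1$, and so $k_0\geq1/(6\sqrt{m\epsilon})$. Put $d=\lceil n/k_0\rceil\leq\lceil6\sqrt{m\epsilon}\,n\rceil$ and $k=\lceil n/d\rceil\leq k_0$. Proposition~\ref{prop:composite} and Lemma~\ref{lem:lift} give an induced subgraph of maximum degree at most $d$ on at least $(1+\frac1{9k^2})m^{n-1}\geq(1+m\epsilon)m^{n-1}$ vertices.

(b) Let $k=J_{r-1}+1$ and $c_r=1/(2k3^k)$. Let $S$ be the subgraph and $d$ its maximum degree. Since $d\geq1$, the bound holds for $n<2k$. For $n\geq2k$, let $T=\varphi^{-1}(S)$ be as in Lemma~\ref{lem:sample}. The expected density of $T$ is at least $\frac13+\epsilon$, so $\ex(T)>0$ with probability at least $\epsilon$. In that event $T$ has edges in $k>J_{r-1}$ directions, and $\rk(T)\geq r$ by Proposition~\ref{prop:rank}. Hence $\epsilon\leq(d/(c_rn))^r$.
\end{proof}

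\section{Bounding degree by the square of sensitivity}\label{sec:sensitivity}

Let $A\subseteq\RR$ have $m\geq2$ elements. We write $[E]$ for $1$ if the statement $E$ holds and for $0$ otherwise, and we use the complexity measures of~\cite{AGMK24,AFGK25}.

\begin{defi}[Degree and sensitivity]
A function $f\colon A^n\to\RR$ agrees with exactly one real polynomial of degree less than $m$ in each variable, and $\deg(f)$ is its total degree. The \emph{sensitivity} $s(f)$ is the maximum, over $x\in A^n$, of the number of neighbors $y$ of $x$ in $H(n,m)$ with $f(y)\neq f(x)$. If $f$ has image $\{0,1\}$, then $s_0(f)$ and $s_1(f)$ denote this maximum over $f^{-1}(0)$ and over $f^{-1}(1)$.
\end{defi}

The proof in~\cite{AFGK25} restricts each variable to two values and then applies Huang's theorem. We keep all $m$ values and build a new matrix, whose index set has several elements over a point of $A^n$. Entries between elements over the same point may be large, since they play no role in the sensitivity. The building block is the following.

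\begin{lem}\label{lem:matrix}
Let $a,b\in A$ be distinct. There is a real matrix $U$, with rows indexed by $A\setminus\{a\}$ and columns by $A\setminus\{b\}$, such that $U^TU=UU^T=(m-1)I$ and $|U_{xy}|\leq1$ whenever $x\neq y$.
\end{lem}
\begin{proof}
Put the row $b$ and the column $a$ first, followed in both cases by $A\setminus\{a,b\}$ in the same order. Let $q=\sqrt{m-1}$, let $\mathbf 1$ be the all-ones vector of length $m-2=q^2-1$, and let $J=\mathbf 1\mathbf 1^T$. Define
\[ U=\begin{pmatrix}1&\mathbf 1^T\\ \mathbf 1&N\end{pmatrix},\qquad N=\frac1{q+1}J-qI. \]
The entries with $x\neq y$ are $1$ or $\frac1{q+1}$. As an array $U$ is symmetric, and its square is $q^2I$ because $1+\mathbf 1^T\mathbf 1=q^2$, $N\mathbf 1=-\mathbf 1$ and
\[ J+N^2=\Bigl(1+\frac{q-1}{q+1}-\frac{2q}{q+1}\Bigr)J+q^2I=q^2I.\qedhere \]
\end{proof}

For $m=2$, the matrix $M$ in the next proof is Huang's signed adjacency matrix~\cite{H19}, written as a sum of anticommuting terms as in~\cite{K19,M19}. The use of a dimension count in place of interlacing follows Knuth~\cite{Kn19}. The Boolean inequality $\deg(g)\leq s_0(g)s_1(g)$ appears in~\cite{ABKRT21,LNS20}.

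\begin{prop}\label{prop:product}
If the polynomial of $g\colon A^n\to\{0,1\}$ has a monomial in which $D\geq1$ different variables occur, then $s_0(g)\,s_1(g)\geq(m-1)D$.
\end{prop}
\begin{proof}
Let the monomial be $\prod_ix_i^{\mu_i}$, where $\mu_i>0$ exactly for $i\leq D$. Let $\lambda_j(a)$ be the coefficient of $t^j$ in the Lagrange polynomial representing $[t=a]$ on $A$. The coefficient of our monomial is
\[ \sum_{x\in A^n}g(x)\prod_{i=1}^n\lambda_{\mu_i}(x_i)\neq0. \]
The Lagrange polynomials sum to $1$. So for $j\geq1$ the function $\lambda_j$ has sum zero, and it is a linear combination of functions $[t=a]-[t=b]$. Expanding the first $D$ factors in this way, we find letters $a_i\neq b_i$ for $i\leq D$, and values of the last $n-D$ variables, such that the resulting restriction $h\colon A^D\to\{0,1\}$ of $g$ satisfies
\begin{equation}\label{eq:difference}
\sum_{x\in A^D}h(x)\prod_{i=1}^D\bigl([x_i=a_i]-[x_i=b_i]\bigr)\neq0.
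\end{equation}

For $i\leq D$, let $U_i$ be given by Lemma~\ref{lem:matrix} for $a_i,b_i$. On the index set
\[ \Omega_i=\bigl((A\setminus\{b_i\})\times\{1\}\bigr)\cup\bigl((A\setminus\{a_i\})\times\{-1\}\bigr) \]
consider the symmetric matrices
\[ M_i=\begin{pmatrix}0&U_i^T\\U_i&0\end{pmatrix},\qquad \Gamma_i=\begin{pmatrix}I&0\\0&-I\end{pmatrix}. \]
They satisfy $M_i^2=(m-1)I$, $\Gamma_i^2=I$ and $M_i\Gamma_i=-\Gamma_iM_i$. On $\Omega=\Omega_1\times\dots\times\Omega_D$ define
\[ M=\sum_{i=1}^D\Gamma_1\otimes\dots\otimes\Gamma_{i-1}\otimes M_i\otimes I\otimes\dots\otimes I. \]
This matrix is symmetric and its summands anticommute, so $M^2=(m-1)D\cdot I$.

An element $\omega=((x_1,\sigma_1),\dots,(x_D,\sigma_D))$ of $\Omega$ has \emph{base point} $x\in A^D$ and \emph{sign} $\prod_i\sigma_i$. Write $\omega\sim\omega'$ if $M_{\omega\omega'}\neq0$. In this case $\omega$ and $\omega'$ differ in exactly one coordinate $i$, and $\sigma_i'=-\sigma_i$. Consequently:
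\begin{enumerate}
\item[(i)] If $\omega\sim\omega'$, then their signs are opposite.
\item[(ii)] If $\omega\sim\omega'$ have different base points, then these are adjacent and $|M_{\omega\omega'}|\leq1$. Moreover, $\omega'$ is determined by $\omega$ and the base point of $\omega'$.
\end{enumerate}

Let $X^+$ and $X^-$ be the sets of elements of positive and negative sign with base point in $h^{-1}(1)$. Let $Z$ be the set of elements with base point in $h^{-1}(0)$. The signs of the elements with base point $x$ add up to $\prod_i([x_i=a_i]-[x_i=b_i])$. So~\eqref{eq:difference} says that $|X^+|\neq|X^-|$. We assume $|X^+|>|X^-|$, the other case being symmetric.

There is then a vector $v\neq0$ supported on $X^+$ such that $Mv$ vanishes on $X^-$. By (i), $Mv$ also vanishes on $X^+$, so it is supported on $Z$. By (ii), each element of $Z$ is related by $\sim$ to at most $s_0(g)$ elements of $X^+$, and each element of $X^+$ to at most $s_1(g)$ elements of $Z$. The corresponding entries of $M$ have absolute value at most $1$. The Cauchy--Schwarz inequality gives
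\[
(m-1)D\,\|v\|^2=\|Mv\|^2=\sum_{\omega\in Z}\Bigl(\sum_{\omega'\in X^+}M_{\omega\omega'}v_{\omega'}\Bigr)^2
\leq s_0(g)\sum_{\omega\in Z}\sum_{\substack{\omega'\in X^+\\ \omega'\sim\omega}}v_{\omega'}^2\leq s_0(g)s_1(g)\|v\|^2.\qedhere
\]
\end{proof}

The matching examples are tribes functions, as in \cite[Proposition~4.3]{AFGK25}, but with the number and the sizes of the tribes adapted to $m$.

\begin{prop}\label{prop:tribes}
Let $s=(m-1)w+r$ with integers $w\geq1$ and $0\leq r\leq m-2$. For $n=w(s+r)$ there is $F\colon A^n\to\{0,1\}$ with $s(F)\leq s$ and $\deg(F)=s^2-r^2$.
\end{prop}
\begin{proof}
Fix $a\in A$. Split the variables into $w$ tribes of size $s$ and $r$ tribes of size $w$. A tribe of the first kind is satisfied if none of its variables equals $a$, and one of the second kind if all of them do. Let $F(x)=1$ if some tribe is satisfied.

The functions $[x_i=a]$ and $[x_i\neq a]$ have degree $m-1$. Since $1-F$ is the product, over all tribes, of $1$ minus a product of such functions, $\deg(F)=(m-1)n=(s-r)(s+r)$.

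If $F(x)=1$, a change of value must destroy a given satisfied tribe. This is done by $s$ neighbors of $x$ for the first kind and by $(m-1)w\leq s$ for the second. If $F(x)=0$, at most $m-1$ neighbors satisfy a given tribe of the first kind, and at most one satisfies a given tribe of the second kind. The total is at most $(m-1)w+r=s$.
\end{proof}

\sensitivity*
\begin{proof}
We may assume that $f$ is not constant, so $m=|A|\geq2$. As in~\cite{AFGK25}, the identity $f=\sum_{b\in B}b\,[f=b]$ shows that some $g=[f=b]$ has $\deg(g)\geq\deg(f)$, and $s(g)\leq s(f)$. If $D$ variables occur in a monomial of $g$ of largest degree, Proposition~\ref{prop:product} gives
\[ \deg(f)\leq\deg(g)\leq(m-1)D\leq s_0(g)s_1(g)\leq s(f)^2. \]
For equality, take $r=0$ in Proposition~\ref{prop:tribes} and replace the values $0$ and $1$ by two elements of $B$.
\end{proof}

In particular, for every $s\geq m-1$, the largest degree of an $m$-ary function of sensitivity at most $s$ lies between $s^2-(m-2)^2$ and $s^2$.

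\section{Open questions}\label{sec:last}

Theorem~\ref{thm:sensitivity} settles the second problem of~\cite{AFGK25}, whereas the first is only partly solved. Let $\delta_m(\epsilon)$ be the infimum of $\Delta(G)/n$ over all $n$ and all induced subgraphs $G$ of $H(n,m)$ of density at least $\frac1m+\epsilon$. We have not determined its exact order as $\epsilon\to0$.
\begin{itemize}
\item For composite $m$ it lies between $\Omega_m(\epsilon)$ and $O_m(\sqrt\epsilon)$. Is $\sqrt\epsilon$ the right order, at least for $m=4$?
\item For $m=3$ we have shown that $\delta_3(\epsilon)=\epsilon^{o(1)}$, but the constants $J_r$ in our proof grow like a tower. Is the upper bound $O(1/\log(1/\epsilon))$ from~\cite{AFGK25} tight?
\item For primes $m\geq5$ we do not know which of the two behaviors occurs. Is $\delta_m(\epsilon)$ bounded by a positive power of $\epsilon$ only when $m$ is composite?
\end{itemize}

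\end{document}
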